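# Poisson traces on quiver varieties of Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Etingof–Schedler conjecture for Nakajima quiver varieties of types A, D and E: their canonical D-module is the direct image of the canonical sheaf of the symplectic resolution. We also show that the Hilbert series of their zeroth Poisson homology is given by Lusztig's $q$-analogue of weight multiplicity. This proves Proudfoot's symplectic duality conjecture for these varieties.

## 1. Introduction

We work over $\mathbb C$. For an affine Poisson scheme $X$, put $HP_0(X)=\mathcal O(X)/\{\mathcal O(X),\mathcal O(X)\}$. Its dual is the space of Poisson traces. Embed $X$ in an affine space $\mathbb A$. Etingof and Schedler [ES1] define $M(X)$ as the quotient of $\mathscr D_{\mathbb A}$ by the right ideal generated by the equations of $X$ and by lifts of its Hamiltonian vector fields. The homology of its direct image to a point is the Poisson–de Rham homology $HP^{DR}_*(X)$, and $HP_0^{DR}=HP_0$.

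They proved that these spaces are finite-dimensional if $X$ has finitely many symplectic leaves. Two conjectures predict what the spaces are when $X$ is a cone with a projective symplectic resolution $\pi:\tilde X\to X$.

* **Etingof–Schedler** [ES2, Conjecture 1.3.1]: $M(X)\cong\pi_*\Omega_{\tilde X}$. In particular, $HP_0(X)\cong H^{\dim X}(\tilde X)$.
* **Proudfoot** [Pr, Conjecture 3.4]: as a graded space, $HP_0(X)$ is the intersection cohomology of the symplectic dual cone.

**Previous results.** The first conjecture is known for Slodowy slices in full nilpotent cones, for symmetric powers of Kleinian singularities, and for hypertoric varieties; see [ES3, Pr, PS]. The survey [ES3] singles out Nakajima quiver varieties as an important open class. Some restriction on the quiver is necessary, since Tsvelikhovskiy [Ts, Remark 2.15] found counterexamples for quivers with loops.

Proudfoot proved his conjecture for hypertoric varieties. To my knowledge it has remained open for quiver varieties even in type A, where the computations of [PS] are conditional on it. Work on the quantum Hikita conjecture for quiver gauge theories [KMP, DKK] concerns traces on the dual, Coulomb, side.

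**Results.** Let $G$ be a simply connected simple group of type A, D or E, with irreducible representations $V(\lambda)$. For dominant weights $\mu\le\lambda$, let $X^\lambda_\mu$ be the affine Nakajima quiver variety, graded so that its bracket has degree $-2$. Its symplectic dual is the affine Grassmannian slice $\overline{\mathcal W}{}^\lambda_\mu$. Let $m_\lambda^\mu(q)$ be Lusztig's $q$-analogue of $\dim V(\lambda)_\mu$, and write $\operatorname{ht}=\langle-,\rho^\vee\rangle$.

**Theorem A.** *Let $X=X^\lambda_\mu$, and let $\pi:\tilde X\to X$ be its Nakajima resolution.*

1. *We have $M(X)\cong\pi_*\Omega_{\tilde X}$. Hence $HP_i^{DR}(X)\cong H^{\dim X-i}(\tilde X)$ for all $i$, and $\dim HP_0(X)=\dim V(\lambda)_\mu$.*
2. *The space $HP_0(X)$ lies in even degrees, and*
$$\sum_d\dim HP_0(X)_{2d}\,q^d=q^{\operatorname{ht}(\lambda-\mu)}m_\lambda^\mu(q^{-1})=\sum_d\dim IH^{2d}(\overline{\mathcal W}{}^\lambda_\mu)\,q^d .$$

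The last equality is Lusztig's theorem [Lu]. In type A, Theorem A makes the Kostka polynomial formula of [PS] unconditional.

We also prove a general inequality. Throughout, $X^T$ denotes the scheme of fixed points.

**Theorem B.** *Let $\tilde X\to X$ be a projective conical symplectic resolution, with a Hamiltonian action of a torus $T$ commuting with dilations. If $X^T$ is finite, then*
$$0\le\dim HP_0(X)-\dim H^{\dim X}(\tilde X)\le\dim\mathcal O(X^T)-|\tilde X^T| .$$
*In particular, $\dim HP_0(X)=\dim H^{\dim X}(\tilde X)$ for $X=\overline{\mathcal W}{}^\lambda_\mu$ when $\lambda$ is a sum of minuscule weights.*

**Method.** We twist Poisson traces by the exponential of a Hamiltonian. This is a classical analogue of the graded traces of [KMP], and it reduces the problem to a torus-fixed subscheme.

To find equations for that subscheme, we regard quiver varieties as families of Cohen–Macaulay modules on a Kleinian surface, following ideas of Kronheimer–Nakajima [KN] and Ishii [Is]. The same surface is the subregular slice in the nilpotent cone of $G$. Taking determinants of the modules converts traces on the fixed subscheme into equivariant sections of a line bundle on the Springer resolution. Broer's theorem counts these sections.

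**Conventions.** Graded algebras are finitely generated and nonnegatively graded, with $A_0=\mathbb C$. We use the standard algebraization of $\mathbb C^*$-equivariant formal deformations over such algebras. Homogeneous isomorphisms may shift degree. Put $L=\operatorname{Spec}\mathbb C[s]$, with $\deg s=2$. The central fibre of a family $\mathcal Z\to L$ is written $Z$.

## 2. Quiver varieties

Write $\lambda=\sum w_i\omega_i$, and let $\nu=\lambda-\sum v_i\alpha_i$ be a weight of $V(\lambda)$. Take vector spaces $V_i,W_i$ of dimensions $v_i,w_i$. Quiver data consist of maps $B_a$ along the arrows of the doubled Dynkin quiver, together with $I_i:W_i\to V_i$ and $J_i:V_i\to W_i$. All have degree one. The moment map for $G_v=\prod GL(V_i)$ is
$$m_i=B_{r_i}+I_iJ_i,\qquad r_i=\sum_{a\text{ ending at }i}\epsilon(a)\,a\bar a .$$
Let $\mathcal X^\lambda_\nu\to L$ be the closure of the locus $s\ne0$ in $\{m_i=s\cdot\mathrm{id}\}/\!/G_v$. We omit $\lambda$ when it is fixed. We use the following facts from [Na, CB, BS].

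**(Q1)** There is a smooth, topologically trivial family $\tilde{\mathcal X}_\nu\to L$ and a projective map $\pi_\nu:\tilde{\mathcal X}_\nu\to\mathcal X_\nu$, which is an isomorphism over $s\neq0$. The fibres of the family are connected and symplectic, of dimension $(\lambda,\lambda)-(\nu,\nu)$. Their cohomology in this degree has dimension $\dim V(\lambda)_\nu$.

**(Q2)** For $\mu$ dominant, the central fibre $X_\mu$ is the normal variety $m^{-1}(0)/\!/G_v$, and $\tilde X_\mu$ is a symplectic resolution of it. Its leaves are the regular loci $X_\kappa^\circ\subset X_\kappa$, for $\kappa$ dominant with $\mu\le\kappa\le\lambda$. The transverse slice to $X^\circ_\kappa$ is $X^\kappa_\mu$.

**(Q3)** Let $IC_\kappa$ be the intersection cohomology D-module of $X_\kappa$. Then $\pi_{\nu*}\Omega_{\tilde X_\nu}\cong\bigoplus_\kappa IC_\kappa\otimes V(\kappa)_\nu$. The fibres of $\pi_\nu$ have no odd cohomology.

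For a path $p$, put $[p]=JB_pI$, and call the entries of this matrix *path functions*. They satisfy
$$[p\,r_i\,p']=s[pp']-[p][p'], \tag{2.1}$$
$$\{[p]_{ab},[p']_{cd}\}=\delta_{bc}[pp']_{ad}-\delta_{ad}[p'p]_{cb}+\sum\pm[p_1p_2']_{ad}[p_1'p_2]_{cb}. \tag{2.2}$$
The sum is over factorizations $p=p_1\gamma p_2$, $p'=p_1'\bar\gamma p_2'$, with $\gamma$ an arrow. Neither formula depends on $v$ or $w$.

Let $\Pi$ be the finite-dimensional preprojective algebra, with relations $r_i=0$. By (2.1), all path functions are polynomials in $s$ and the path functions of a fixed basis of $\Pi$. Let $\mathbb A$ be the affine space with the latter as coordinates.

Invariants of quiver data are generated by path functions and traces of cycles. The traces are redundant, because $\Pi/[\Pi,\Pi]$ lies in degree zero [MOV]. Thus each $\mathcal X_\nu$ is a closed subscheme of $L\times\mathbb A$. Define
$$\mathcal Y=\mathcal Y(\lambda)=\bigcup_\nu\mathcal X_\nu ,$$
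with the reduced structure. It is flat over $L$, and it is Poisson by (2.2). Its central fibre $Y$ need not be reduced.

For $s\ne0$ the union is disjoint. Indeed, the algebra with relations $r_i=s$ is finite-dimensional, and taking traces shows that it has no nonzero finite-dimensional module. It is therefore zero. Hence $v_i=\operatorname{tr}(\mathrm{id}_{V_i})$ is a linear combination of path functions whose coefficients do not depend on $v$.

## 3. D-modules and twisted traces

**Lemma 1.** *For $\mu$ dominant, $M(X^\lambda_\mu)\cong\bigoplus_{\mu\le\kappa\le\lambda}IC_\kappa\otimes HP_0(X^\kappa_\mu)$.*

*Proof.* Put $X=X^\lambda_\mu$, $O=X_\kappa^\circ$ and $X'=X^\kappa_\mu$. By [ES1, §4.3], on an open set in which $O$ is closed, the largest quotient of $M(X)$ supported on $O$ is a flat connection $\mathcal F$ on $O$. Its fibre is $HP_0(X')$, and every local Poisson decomposition $X\approx O\times X'$ trivializes it. We first show that $\mathcal F$ is trivial.

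A point of $O$ is represented by the sum of a regular datum for $(\lambda,\kappa)$ and the zero representation of dimension $\kappa-\mu$. These representatives have closed orbits and a common stabilizer $H$, whose normalizer acts on $H$ by inner automorphisms. The nontrivial part of the symplectic normal representation is the space $N$ of quiver data for $(\kappa,\mu)$. The symplectic slice theorem [Lo] gives analytic charts $X\approx O\times X'$.

Filter functions on $X$ by their order of vanishing on $m^{-1}(0)$ along the union of these orbits. In each chart this is the filtration by degree on $X'$. A change of chart therefore preserves the degree filtration on $HP_0(X')$, and acts on the associated graded space through $Sp(N)^H$.

No irreducible constituent of $N$ is self-dual, so $Sp(N)^H$ is a product of general linear groups. It is connected and its action is Hamiltonian, so it acts trivially on $HP_0(X')$. Thus $\mathcal F$ has unipotent monodromy. Local systems on $O$ are semisimple [PS, Proposition 3.1], so the monodromy is trivial.

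The bundle $\mathcal F$ is $\mathbb C^*$-equivariant, and its holomorphic horizontal sections are sums of weight vectors. They extend to sections of the reflexive extension of $\mathcal F$ on the normal cone $X_\kappa$, since the boundary of $O$ has codimension at least two. Homogeneous holomorphic sections on a cone are algebraic. Hence $\mathcal F$ is algebraically trivial.

Now add the leaves one at a time, starting from the open leaf. Let $i$ be the closed inclusion of the leaf being added and $j$ the complementary open inclusion. By induction, $K=j_{!*}j^*M(X)$ is a sum of modules $IC_{\kappa'}$. By the parity statement in (Q3), $i^*K$ lies in degrees $\le-2$ and $i^!K$ in degrees $\ge2$. Thus $H^0j_!j^*K=K=H^0j_*j^*K$, and the adjunction maps split $K$ off $M(X)$. The complement is $i_*\mathcal F$. ∎

Let $\mathcal Z$ be either $\mathcal Y$ or $\mathcal X_\mu$ with $\mu$ dominant. Define a right $\mathscr D_{\mathbb A}[s]$-module $\mathcal M(\mathcal Z)$ by the same relations as $M(X)$. Put
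$$M_0(\mathcal Z)=\big(\mathcal M(\mathcal Z)/s\text{-torsion}\big)\big/s .$$
This is a graded quotient of $M(Z)$.

**Lemma 2.** *We have $M_0(\mathcal Z)\cong\bigoplus_{\mathcal X_\nu\subset\mathcal Z}\pi_{\nu*}\Omega_{\tilde X_\nu}$.*

*Proof.* We follow [PS, §§2–3]. Consider the direct image of $\Omega_{\tilde{\mathcal X}_\nu/L}$ relative to $L$. It is coherent, and it lies in degree zero both over $s\neq0$ and after derived restriction to $s=0$. It is therefore a single module without $s$-torsion.

The sum of these modules and $\mathcal M(\mathcal Z)/s\text{-torsion}$ are two lattices in $\mathcal M(\mathcal Z)[s^{-1}]$. Their reductions modulo $s$ thus have the same composition factors. Finally, $\operatorname{Ext}^1(IC_\kappa,IC_{\kappa'})=0$. This follows from the rigidity of $\pi_*\Omega$ [PS, Proposition 3.5], applied to the smallest dominant weight below $\lambda$. ∎

Write $\lambda=\lambda_1+\dots+\lambda_n$ as a sum of fundamental weights, and put $\mathbb V=\bigotimes_aV(\lambda_a)$. Let $T=(\mathbb C^*)^n$ be the diagonal torus acting on $W$. Let $h$ be the Hamiltonian of an element of $\operatorname{Lie}T$ on which no nonzero character vanishes. It is a linear combination of path functions of degree two.

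Define a right exact functor by $\Phi(M)=M\otimes_{\mathscr D_{\mathbb A}}\mathcal O(\mathbb A)e^h$. With $\deg\hbar=2$, define a graded $\mathbb C[s,\hbar]$-module
$$\mathcal H(\mathcal Z)=\mathcal O(\mathcal Z)[\hbar]\Big/\big\langle\,\hbar\{f,g\}+g\{f,h\},\ \{f_0,g\}\,\big\rangle .$$
Here we take the $\mathbb C[s,\hbar]$-span over all $f,g\in\mathcal O(\mathcal Z)$ and all $T$-invariant $f_0$. Directly from the definition,
$$\mathcal H(\mathcal Z)|_{s=\hbar=0}=HP_0(Z^T),\qquad \mathcal H(\mathcal Z)|_{\hbar=1}=\Phi(\mathcal M(\mathcal Z)).$$

**Lemma 3.** *Put $r=\sum_{\mathcal X_\nu\subset\mathcal Z}\dim\mathbb V_\nu$, and suppose that $\dim HP_0(Z^T)\le r$. Then $\mathcal H(\mathcal Z)$ is free of rank $r$. After inverting $s$, its summand corresponding to $\mathcal X_\nu$ has rank $\dim\mathbb V_\nu$. Moreover,*
$$\mathcal H(\mathcal Z)|_{s=0,\hbar=1}=\Phi(M(Z))=\Phi(M_0(\mathcal Z)).$$

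*Proof.* By Nakayama's lemma, $\mathcal H(\mathcal Z)$ has $r$ generators. For the first two assertions it suffices to show that the $\nu$-summand has generic rank at least $\dim\mathbb V_\nu$.

Let $X_{\nu,s}$ be a fibre with $s\ne0$. It is smooth and affine, and $h$ is a Morse–Bott function on it. The critical locus is
$$X_{\nu,s}^T=\bigsqcup_{\nu_1+\dots+\nu_n=\nu}\ \prod_aX^{\lambda_a}_{\nu_a,s}.$$
The normal bundle is a sum of two isotropic subbundles for the Hessian, so the vanishing cycle local system on each component is trivial.

By [SS], the cohomology of $(\Omega^\bullet((\hbar)),\,d+dh/\hbar)$ has the same dimensions over $\mathbb C((\hbar))$ as the vanishing cycle cohomology of $h$. Its top group therefore has dimension $\sum_F\dim H^{\dim F}(F)$, where $F$ runs over the critical components. By (Q1) this is $\dim\mathbb V_\nu$.

Multiplication by the volume form maps $\mathcal H(X_{\nu,s})\otimes\mathbb C((\hbar))$ to this group. The map is onto by successive approximation in $\hbar$, since $HP_0(X^T_{\nu,s})$ is finite-dimensional. This gives the rank bound.

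It follows that $\Phi(\mathcal M(\mathcal Z))$ has no $s$-torsion. By right exactness, it is unchanged when we divide $\mathcal M(\mathcal Z)$ by its torsion. Reducing modulo $s$ gives the last assertion. ∎

The next three sections verify the hypothesis of Lemma 3 for enough weights $\lambda$.

## 4. Modules on the Kleinian surface

### Lie-theoretic notation

Let $\mathbb W$ be the Weyl group and $\mathfrak c=\mathfrak h/\mathbb W$. Let $\tilde{\mathcal N}\to\mathcal N$ be the Springer resolution. Write $\mathcal O(\mu)$ for the line bundle on the flag variety whose space of sections is $V(\mu)$, and for its pullbacks.

Let $\mathcal S\subset\mathfrak g$ be the subregular Slodowy slice. The map $\mathcal S\to\mathfrak c$ is the graded miniversal deformation of $S=\mathcal S\cap\mathcal N\cong\mathbb C^2/\Gamma$ [Sl]. Its smooth locus is $\mathcal S^\circ=\mathcal S\cap\mathfrak g^{reg}$, and we put $S^\circ=S\setminus0$. Since $S$ has no vector fields of negative degree, every graded deformation of $S$ is induced from $\mathcal S$ in a unique way [Pi].

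The preimage $\tilde S\subset\tilde{\mathcal N}$ is the minimal resolution. By the McKay correspondence [GV], we can label the indecomposable nonfree reflexive modules $R_i$ on $S$ so that $R_i=\Gamma(\tilde R_i)$, where $\tilde R_i$ is a globally generated bundle on $\tilde S$ with determinant $\mathcal O(\omega_i)$. Put $R_0=\mathcal O(S)$.

Fix a regular nilpotent $e$ with $[2\rho^\vee,e]=2e$. Its centralizer is $Z(G)\times U$, where $U$ is a vector group. Grade $\mathfrak u=\operatorname{Lie}U$ by $2\rho^\vee$. A representation $A$ of the centralizer gives an equivariant sheaf $\underline A$ on $\mathcal N^{reg}$. For a $G$-module $V$ we have $\underline V=V\otimes\mathcal O$. The centre will always act through the character of the highest weight under discussion.

**Lemma 4.** *The natural map $\mathfrak u^*=H^1(U,\mathbb C)\to H^1(S^\circ,\mathcal O)$ is injective.*

*Proof.* Since $G$ is reductive, $\mathfrak u^*=H^1(\mathcal N^{reg},\mathcal O)^G$. The map $G\times S\to\mathcal N$ is smooth, and its image $\mathcal N'$ is the union of the regular and subregular orbits.

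An invariant class vanishing on $S^\circ$ vanishes on $G\times S^\circ$. By flat base change, it vanishes locally on $\mathcal N'$, so it comes from $H^1(\mathcal N',\mathcal O)$. This group is zero, because $\mathcal N$ is affine and Cohen–Macaulay and $\mathcal N\setminus\mathcal N'$ has codimension at least four. ∎

### The monad

Let $\hat\Pi$ be the deformed preprojective algebra of the affine quiver over $\mathbb C[s]$. Take parameter $s$ at each Dynkin vertex, and choose the parameter at vertex $0$ so that the pairing with the minimal imaginary root is zero.

By [CBH], $e_0\hat\Pi e_0$ is a commutative flat graded deformation of $\mathcal O(S)$, with smooth fibres for $s\ne0$. It defines a map $L\to\mathfrak c$, and a subscript $L$ will denote base change along this map. The modules $\mathcal R_i=e_0\hat\Pi e_i$ on $\mathcal S_L$ are flat deformations of the $R_i$.

Put $V_0=0$. Quiver data with $m_i=s$ give the complex
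$$\bigoplus_i\mathcal R_i\otimes V_i\xrightarrow{\ \alpha\ }\bigoplus_{a:j\to i}\mathcal R_i\otimes V_j\ \oplus\ \bigoplus_i\mathcal R_i\otimes W_i\xrightarrow{\ \beta\ }\bigoplus_i\mathcal R_i\otimes V_i, \tag{4.1}$$
where $a$ runs over the doubled affine quiver. The maps are
$$\alpha(x\otimes v)=\sum_{a\text{ ending at }i}\epsilon(a)\big((xa\otimes v)_{\bar a}+(x\otimes B_{\bar a}v)_a\big)-x\otimes Jv,$$
$$\beta((x\otimes v)_a)=xa\otimes v-x\otimes B_av,\qquad\beta(x\otimes w)=x\otimes Iw .$$
For $s=0$, this is the $\Gamma$-invariant part of the ADHM monad on $\mathbb C^2$.

When $s,B,I,J$ all vanish, the complex is the direct sum of $R_W=\bigoplus R_i\otimes W_i$ and some Koszul complexes. The latter are exact because $V_0=0$. Fix graded linear contractions of them and graded identifications $\mathcal R_i\cong R_i[s]$, once and for all.

Write the differential of (4.1) as $d_0+d_1$, where $d_0$ is its value at the origin. Let $\sigma$ be the contraction, and let $\mathrm{in}$ and $\mathrm{pr}$ be the inclusion of and projection to $R_W$. The operator $\sigma d_1$ is locally nilpotent for degree reasons. By the homological perturbation lemma, (4.1) has cohomology only in the middle. This cohomology is $R_W$ tensored with the coefficient ring, and $f\in\mathcal O(\mathcal S_L)$ acts on it by
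$$\mathrm{pr}\,(1+d_1\sigma)^{-1}f\,(1+\sigma d_1)^{-1}\,\mathrm{in}=\sum s^j\,\phi_{f,j,p_1,\dots,p_m}\otimes[p_1]\cdots[p_m]. \tag{4.2}$$
The linear maps $\phi:R_k\to R_l$ here do not depend on $v$ or $w$. Only products of matrices $[p]$ occur, because every word in $B,I,J$ from $W$ to $W$ is such a product.

Thus (4.2) defines a graded module $E$ on $\mathcal S_L\times_L\mathcal Y$, which is a flat deformation of $R_W$ over $\mathcal Y$. Its fibres are Cohen–Macaulay, so it is locally free over $\mathcal S_L^\circ$. We write $\det E$ for its determinant there.

**Lemma 5.** *Let $\tau$ be a nonzero collection of linear maps $e_l\Pi e_k\to\operatorname{Hom}(W_k,W_l)$. Substituting $s=0$ and $[p]=\varepsilon\tau(p)$ in (4.2) gives a nontrivial first-order deformation of $R_W$.*

*Proof.* Let $V\ne0$ be the image of the $\Pi$-module map $\Pi\otimes W\to\operatorname{Hom}(\Pi,W)$ defined by $\tau$. Give it framing $W\oplus W$, with the natural map $I$ from the first copy and the natural map $J$ to the second. Then $IJ=0$, so $m=0$, and the datum is stable and costable. By (4.2), its module is exactly the self-extension of $R_W$ defined by $\tau$.

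Stability and costability imply that the ADHM monad defines a $\Gamma$-equivariant vector bundle on $\mathbb C^2$. Its fibre at $0$ has class $2W+(\mathbb C^2-2)V$ in the representation ring of $\Gamma$. This differs from $2W$, because the Cartan matrix is invertible. Taking invariants is an equivalence between equivariant bundles and reflexive modules on $S$. So the module is not $R_W\oplus R_W$. ∎

**Lemma 6.** *On $\mathcal S_L^\circ\times_L\mathcal X_\nu$ there is a homogeneous isomorphism*
$$\det E\cong\bigotimes_i(\det\mathcal R_i)^{\langle\nu,\alpha_i^\vee\rangle}.$$
*Over $X_\mu$, for $\mu$ dominant, it carries the image of $\Lambda^{\operatorname{rk}E}E$ into $\Gamma(\tilde S,\mathcal O(\mu))\otimes\mathcal O(X_\mu)$.*

*Proof.* Take the determinant of (4.1). The exponent of $\det\mathcal R_i$ is $w_i+\sum_{j\sim i}v_j-2v_i=\langle\nu,\alpha_i^\vee\rangle$. The factors $\det V_i$ cancel, since $2\operatorname{rk}R_i=\sum_{j\sim i}\operatorname{rk}R_j$. The isomorphism is therefore $G_v$-invariant and descends.

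For $s=0$, replace $R_i$ by $\tilde R_i$ to get a complex $\tilde C^\bullet$ of bundles on $\tilde S\times m^{-1}(0)$. The map $\tilde\beta$ is onto, because $\beta$ is onto and the $\tilde R_i$ are globally generated. So $\ker\tilde\beta$ is a vector bundle. Given $\operatorname{rk}E$ elements of $E$, lift them to sections $u_1,u_2,\dots$ of $\ker\tilde\beta$. Their determinant is
$$\Lambda^{\mathrm{top}}\tilde\alpha\wedge u_1\wedge u_2\wedge\cdots .$$
This is a regular section of $\det(\ker\tilde\beta)\otimes(\det\tilde C^{-1})^{-1}=\mathcal O(\mu)$. Now take $G_v$-invariants. ∎

## 5. A single framing vector

Call a fundamental weight $\omega=\omega_k$ *basic* if it is minuscule, or if $G=E_8$ and $\omega$ is the highest root. The sum of the basic representations is faithful. Hence every irreducible representation occurs in a tensor product of basic ones.

In this section $\lambda=\omega$ is basic, so each $[p]$ is a scalar. Let $\mathcal Y'\subset L\times\mathbb A$ be defined by (2.1) and by the conditions that (4.2) define an $\mathcal O(\mathcal S_L)$-module. It contains $\mathcal Y=\mathcal Y(\omega)$.

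**Proposition 7.** *(a) We have $\mathcal Y'=\mathcal Y$.*

*(b) There is a homomorphism $\chi:U\to\mathcal O(Y)^\times$, with Poisson-central values and degree-preserving differential, with the following properties. There are a $U$-isomorphism $HP_0(Y)\cong V(\omega)$ and a homogeneous isomorphism $\det E\cong\underline{\mathcal O(Y)}$ over $S^\circ\times Y$, such that the composite*
$$\Lambda^{\operatorname{rk}E}E|_Y\longrightarrow\Gamma\big(S^\circ,\underline{\mathcal O(Y)}\big)\longrightarrow\Gamma\big(S^\circ,\underline{V(\omega)}\big)=V(\omega)\otimes\mathcal O(S)$$
*is surjective.*

*Proof.* **Step 1: the evaluation map.** Let $P$ be the maximal parabolic subgroup for $\omega$, and put $\mathcal P=\mathfrak h/\mathbb W_\omega$. Let $\tilde{\mathcal S}_\omega$ be the preimage of $\mathcal S$ in $G\times_P\mathfrak p$. Then $\tilde{\mathcal S}_\omega\to\mathcal P$ is the miniversal deformation of the partial resolution $\tilde S_\omega$ that retains only the $k$-th exceptional curve [Sl, KM].

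Over $\mathfrak g^{reg}$, the space $G\times_P\mathfrak p$ equals $\mathfrak g^{reg}\times_{\mathfrak c}\mathcal P$. Let $\mathcal L$ be $\mathcal O(\omega)$ on this space, also viewed as a sheaf on $\mathfrak g^{reg}$. We claim that
$$\mathrm{ev}:V(\omega)\otimes\mathcal O\to\mathcal L$$
is an isomorphism in the minuscule case. For $E_8$, we claim that it induces an isomorphism $(\mathfrak g\otimes\mathcal O)/\mathfrak j\cong\mathcal L$, where $\mathfrak j$ is the bundle of centralizers.

At regular semisimple points, $\mathrm{ev}$ is projection to the extremal weight spaces, so the claim holds there. On the Kostant section we thus have a generically bijective map of graded free $\mathcal O(\mathfrak c)$-modules, taking the lowest weight vector to a generator of $\mathcal L$. It suffices to compare the degrees of their bases.

For $\mathcal L$ these are twice the dimensions of the Schubert cells of $G/P$. In the minuscule case those dimensions are $\operatorname{ht}(\nu-w_0\omega)$, for $\nu\in\mathbb W\omega$. For $E_8$ they are $29+\operatorname{ht}\alpha$ for negative roots and $28+\operatorname{ht}\alpha$ for positive roots. They agree with the principal gradings of $V(\omega)$ and $\mathfrak g/\mathfrak u$, respectively. This proves the claim.

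We next construct a base $\mathcal B\to\mathfrak c$ from which every graded deformation of $(S,R_k)$ is induced. The relation with partial resolutions, and the two components in the rank two case, appear in Gustavsen–Ile [GI]. We need the scheme structure.

**Step 2: the minuscule base.** Here $R_k$ has rank one and two generators. A graded deformation $E_A$ over an algebra $A$ is the cokernel of a $2\times2$ matrix over $A[x,y,z]$. So $\mathbb P(E_A)\subset\mathbb A^3_A\times\mathbb P^1$ is cut out by two equations.

Its central fibre is an irreducible, generically reduced complete intersection surface. It is therefore the blow-up of $R_k$, which is $\tilde S_\omega$ [GI]. Hence $\mathbb P(E_A)$ is a flat deformation of $\tilde S_\omega$, and is induced from $\mathcal P$. Line bundles deform uniquely, because $H^1(\tilde S_\omega,\mathcal O)=0$. Thus $E_A=\Gamma(\mathcal O(1))$ is induced from $\Gamma(\tilde{\mathcal S}_\omega,\mathcal O(\omega))$. We take $\mathcal B=\mathcal P$.

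**Step 3: the base for $E_8$.** In this step we halve all degrees. The variables $x,y,z$ have degrees $6,10,15$, and $\mathcal S\subset\mathfrak c\times\mathbb C^3$ is defined by
$$F=z^2+y^3+x^5+c_2x^3y+c_8x^2y+c_{12}x^3+c_{14}xy+c_{18}x^2+c_{20}y+c_{24}x+c_{30}.$$
Let $\mathcal C\subset\mathcal S$ be the critical scheme $F_x=F_y=F_z=0$.

Write $F(x')-F(x)=\sum_{i=1}^3(x_i'-x_i)F_i$. The Koszul matrix factorization of this expression is given by a skew $4\times4$ matrix. Its cokernel $E'$ is a deformation of $R_k$ with base $\mathcal S$; see [YK] for the identification of the central module. The Pfaffian adjoint defines a skew form on $E'$. This form trivializes $\det E'$ over $\mathcal S^\circ$, and
$$\operatorname{im}(\Lambda^2E'\to\mathcal O)=(x_i'-x_i,\ F_i)_{i=1,2,3}, \tag{5.1}$$
which is the ideal of the diagonal copy of $\mathcal C$.

By the Koszul computation of [Dy], the endomorphism complex of $E'$, with coefficients in any $\mathcal O(\mathcal S)$-module $N$, is quasi-isomorphic to
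$$\big(\Lambda^\bullet\langle\partial_x,\partial_y,\partial_z\rangle\otimes N,\ \iota_{dF}\big). \tag{5.2}$$
The odd part computes $\operatorname{Ext}^1$ and the even part computes $\operatorname{Ext}^2$; periodicity shifts degree by $30$. The elements $\partial_x,\partial_y,\partial_z$ are the Kodaira–Spencer classes of $E'$ at the origin.

It follows that the graded miniversal base $\mathcal B$ lies in $\mathfrak c\times\mathbb C^4$, with extra coordinates $t,x,y,z$ of degrees $1,6,10,15$. It has four equations, of degrees $16,21,25,30$. We choose the coordinates so that $E'$ is classified by the inclusion $\mathcal S=\{t=F=0\}$. The equations vanish on $\mathcal S$, so they have the form
$$tg_{15},\qquad tg_{20},\qquad tg_{24},\qquad f_{30}=cF+tg_{29}.$$

We have $c\ne0$. Otherwise $R_k$ would deform along the $c_{30}$-axis to a graded maximal Cohen–Macaulay module on $\mathbb C^3$, and would be free. Normalize $c=1$. By parity, $g_{29}$ is divisible by $z$ modulo $t$. After changing $z$ by a multiple of $t$, we may assume that $f_{30}\equiv F\pmod{t^2}$.

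Now $\mathcal O(\mathcal B)/t^2=\mathcal O(\mathcal S)\oplus tN$, where $N=\mathcal O(\mathcal S)/(g_{15},g_{20},g_{24})$. The versal family gives an odd cocycle in (5.2). By homogeneity and miniversality, its $\Lambda^3$-coefficient is a nonzero constant. The cocycle condition then says that $F_x,F_y,F_z$ vanish in $N$.

Consequently the linear parts of $g_{15},g_{20},g_{24}$ are nonzero multiples of $z,c_{20},c_{24}$. So $\mathcal P'=\{g_{15}=g_{20}=g_{24}=f_{30}=0\}$ is an affine space with coordinates of degrees $1,2,6,8,10,12,14,18$. As schemes,
$$\mathcal B=\mathcal S\cup\mathcal P',\qquad\mathcal S\cap\mathcal P'=\mathcal P'\cap\{t=0\}=\mathcal C. \tag{5.3}$$

The bundle $\tilde R_k$ descends to $\tilde S_\omega$ [GI]. It extends equivariantly to $\tilde{\mathcal S}_\omega$, with determinant $\mathcal O(\omega)$, because coherent $H^2$ vanishes. Its $H^1$ vanishes as well, so its sections form a flat deformation $E''$ of $R_k$.

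The classifying map $\mathcal P\to\mathcal B$ does not land in $\mathcal S$, since $\mathcal O(\omega)$ has nonzero Chern class on a general fibre. It therefore lands in $\mathcal P'$. It is finite, since $\mathcal P$ is finite over $\mathfrak c$. The affine spaces $\mathcal P=\mathfrak h/\mathbb W(E_7)$ and $\mathcal P'$ have the same Hilbert series, so the map is an isomorphism. We identify them. Up to a scalar, $t$ is the linear function $\omega$ on $\mathfrak h$.

**Step 4: proof of (a).** In both cases $\mathcal B_L$ is flat over $L$. Its general fibre consists of $|\mathbb W\omega|$ reduced points, together with a smooth connected surface in the case of $E_8$. By (Q1), the general fibre of $\mathcal Y$ has the same description.

By Lemma 5, the graded classifying map $\mathcal Y'\to\mathcal B_L$ is injective on tangent spaces at the vertex, so it is a closed embedding. The inclusions $\mathcal Y\subset\mathcal Y'\subset\mathcal B_L$ are thus equalities on general fibres. By flatness they are equalities.

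**Step 5: proof of (b).** In the minuscule case the bracket on $\mathcal Y=\mathcal P_L$ is zero. The equivariant line bundle $\mathcal L$ on $\mathcal N^{reg}\times Y$ defines $\chi$, and Step 1 gives $\mathcal O(Y)\cong V(\omega)$. Surjectivity holds because $V(\omega)\subset\Gamma(\tilde{\mathcal S}_\omega,\mathcal O(\omega))$.

For $E_8$, put $Q=HP_0(\mathcal S_L)$, using the bracket of $\mathcal X_0=\mathcal S_L$. All fibres of $Q$ have dimension eight, by [AL] at $s=0$ and by (Q1) elsewhere. So $Q$ is free over $\mathbb C[s]$. The bracket vanishes on $\mathcal P_L$, and (5.3) gives
$$HP_0(\mathcal Y)=Q\times_{\mathcal O(\mathcal C_L)}\mathcal O(\mathcal P_L).$$
Since $\mathcal O(\mathcal C_L)/s$ is the eight-dimensional Jacobi ring, $Q\to\mathcal O(\mathcal C_L)$ is a minimal graded free cover.

On $\mathfrak g^{reg}_L$, the tautological adjoint operator on $\mathfrak g\otimes\mathcal O$ has kernel $\mathfrak j$. Its cokernel is $\mathcal O^8$, via the differential of $\mathfrak g\to\mathfrak c$ [Ko]. On $\mathcal L$ it induces multiplication by $t$, up to a scalar. Step 1 therefore gives
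$$\mathfrak g\otimes\mathcal O=\mathcal O^8\times_{\mathcal L/t}\mathcal L .$$

The line bundle $\mathcal L/t$ lives on $\mathfrak g^{reg}\times_{\mathfrak c}\mathcal C_L$, whose reduction is a single $G$-orbit. It is generated by eight invariant homogeneous sections. One of these trivializes it, and the others are multiples of that one by elements of $\mathcal O(\mathcal C_L)$. By uniqueness of minimal graded free covers, we can rewrite the last formula as
$$\mathfrak g\otimes\mathcal O=(Q\otimes_{\mathbb C[s]}\mathcal O)\times_{\mathcal L/t}\mathcal L. \tag{5.4}$$

Use this trivialization to glue $\mathcal O$ over $\mathcal S_L$ to $\mathcal L$ over $\mathcal P_L$. We obtain a $G\times\mathbb C^*$-equivariant line bundle on $\mathfrak g^{reg}\times_{\mathfrak c}\mathcal Y$. Its fibre at $e$ defines $\chi$. The values of $\chi$ lie in $1+t\mathcal O(Y)$, which is Poisson-central. Formula (5.4) identifies $HP_0(Y)$ with $\mathfrak g$.

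The restriction of the glued bundle to $\mathcal S_L^\circ$ is $\det E$. Indeed, the two bundles agree on both components, and a homogeneous gluing is unique up to a constant.

It remains to show that $\Lambda^2E\to\mathfrak g\otimes\mathcal O(\mathcal S_L)$ is onto. We check this on the kernel and on the image of the first projection in (5.4).

The kernel is $t\,\Gamma(\mathcal S_L^\circ,\mathcal L)$. The base change to $L$ of $\Gamma(\tilde{\mathcal S}_\omega,\mathcal O(\omega))$ is flat over the reduced curve $\mathcal P_L$. Its fibre at the vertex is the maximal ideal of $\mathcal O(S)$. It therefore has depth two at the origin and equals $\Gamma(\mathcal S_L^\circ,\mathcal L)$. By (5.1) at the vertex and Nakayama's lemma, it is the image of $\Lambda^2E''$. So $t\Lambda^2E$ maps onto the kernel.

The cokernel of the first projection is the cokernel of the differential of $\mathcal S\to\mathfrak c$, restricted to $\mathcal S_L$. This is $\mathcal O(\mathcal C_L)$, which has finite length. By (5.1), the image of $\Lambda^2E$ in $Q\otimes\mathcal O(\mathcal S_L)$ has colength at most that length. So it is the whole image of the projection. Setting $s=0$ finishes the proof. ∎

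## 6. The bound on the fixed subscheme

From now on $\lambda=\lambda_1+\dots+\lambda_n$ is a sum of basic weights. For a $G$-module $V$ and a dominant weight $\mu$, put
$$K_\mu(V)=\operatorname{Hom}_G\big(V,\Gamma(\tilde{\mathcal N},\mathcal O(\mu))\big).$$
Evaluation at $e$ embeds this space in $(V^*)^U$. Grade it by polynomial degree along the fibres of $\tilde{\mathcal N}$. Broer's theorem [Br] gives
$$\sum_j\dim K_\mu(V(\kappa))_j\,q^j=m_\kappa^\mu(q),\qquad\text{and hence}\qquad\dim K_\mu(V)=\dim V_\mu. \tag{6.1}$$

**Proposition 8.** *There are surjections $\mathbb V\to HP_0(Y^T)\to HP_0(X_\mu^T)$, under which $HP_0(X_\mu^T)^*\subset K_\mu(\mathbb V)$.*

*Proof.* On $Y^T$ all matrices $[p]$ are diagonal. By (4.2), $E$ splits as $\bigoplus_aE_a$. For each $a$, the entries $[p]_{aa}$ satisfy the equations of $\mathcal Y'(\lambda_a)$. Proposition 7(a) therefore gives a closed embedding
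$$Y^T\hookrightarrow\prod_aY(\lambda_a).$$
It is Poisson by (2.2). With Proposition 7(b), this gives the surjections. They are $U$-equivariant for the character $\chi=\prod_a\chi_a$.

Put $A=\mathcal O(X_\mu^T)$ and $H=HP_0(X_\mu^T)$. On $S^\circ\times X_\mu^T$ we have two descriptions of the determinant:
$$\det E\cong\underline A\quad\text{(Proposition 7)},\qquad\det E\cong A\otimes\mathcal O(\mu)\quad\text{(Lemma 6)}.$$

Over each Artinian graded quotient of $A$, the logarithm of the deformation class of $\underline A$ is the image of $d\chi\in\mathfrak u^*\otimes A$. The second description shows that this class is zero. By Lemma 4, $U$ acts trivially on $A$.

Hence $\underline A=A\otimes\mathcal O(\mu)$ equivariantly on $\mathcal N^{reg}$. On $S^\circ$, this identification differs from the one given by Lemma 6 by a homogeneous unit of $A\otimes\mathcal O(S)$, that is, by a constant.

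The surjection $\mathbb V\to H$ now defines a $G$-equivariant map on $\mathcal N^{reg}$,
$$\Psi:\mathbb V\otimes\mathcal O\longrightarrow H\otimes\mathcal O(\mu).$$
By Proposition 7(b), every element of $\mathbb V\otimes\mathcal O(S)$ comes from $\bigotimes_a\Lambda^{\operatorname{rk}E_a}E_a$ over $\prod_aY(\lambda_a)$. Restricting to $X_\mu^T$ and applying Lemma 6, we see that $\Psi$ sends every such element into $H\otimes\Gamma(\tilde S,\mathcal O(\mu))$.

So $\Psi$ is regular on $\tilde S$. By equivariance it is regular on the image of the smooth map $G\times\tilde S\to\tilde{\mathcal N}$. The complement of this image has codimension at least two, because the Springer resolution is semismall. Thus $\Psi$ is regular on $\tilde{\mathcal N}$, which says that $H^*\subset K_\mu(\mathbb V)$. ∎

By (6.1), Lemma 3 applies to $\mathcal Y$ and to every $\mathcal X_\mu$ with $\mu$ dominant. In particular,
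$$HP_0(Y^T)=\mathbb V,\qquad HP_0(X_\mu^T)=K_\mu(\mathbb V)^*. \tag{6.2}$$

## 7. Proof of Theorem A

### Part (1)

Fix a dominant weight $\kappa$. Choose basic weights $\lambda_a$ such that $V(\kappa)$ occurs in $\mathbb V$. For each dominant $\kappa'\le\lambda$, put $n_{\kappa'}=\dim\Phi(IC_{\kappa'})$. Lemmas 2 and 3, together with (Q3), give
$$\sum_{\kappa'}n_{\kappa'}\dim V(\kappa')_\mu=\dim\mathbb V_\mu\qquad\text{for all dominant }\mu\le\lambda .$$
So $n_{\kappa'}$ is the multiplicity of $V(\kappa')$ in $\mathbb V$. In particular, $n_\kappa>0$.

By Lemma 1, the kernel of $M(X_\mu)\to M_0(\mathcal X_\mu)$ is a direct summand. By Lemma 3 it is killed by $\Phi$, so it contains no copy of $IC_\kappa$. Comparing the multiplicities of $IC_\kappa$ gives
$$\dim HP_0(X^\kappa_\mu)=\dim V(\kappa)_\mu .$$
This holds for all dominant $\mu\le\kappa$, and $\kappa$ was arbitrary. Lemma 1 and (Q3) now prove (1) for every framing.

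### Part (2)

Keep the same $\kappa$ and $\lambda$. The functor $\Phi$ forgets the grading. We recover it from the Euler vector field and an action of $\mathfrak u$.

**Casimir functions.** The line bundle $\det E\otimes\bigotimes_i(\det\mathcal R_i)^{-w_i}$ on $\mathcal S_L^\circ\times_L\mathcal Y$ is trivial over the vertex of $\mathcal Y$. Over an Artinian graded quotient $A$ of $\mathcal O(\mathcal Y)$, it therefore has a logarithmic class in $H^1(\mathcal S_A^\circ,\mathcal O)$.

Fix a graded finite flat projection $\mathcal S_L\to\mathbb C^2\times L$ and a homogeneous basis for it. These identify $H^1(\mathcal S_A^\circ,\mathcal O)$ with $H^1(S^\circ,\mathcal O)\otimes A$, naturally in $A$. The coefficients of our class in a homogeneous basis of $H^1(S^\circ,\mathcal O)$ are homogeneous and compatible as $A$ grows. They thus define elements $c_\gamma\in\mathcal O(\mathcal Y)$.

By Lemma 6, each $c_\gamma$ restricts on each $\mathcal X_\nu$ to an element of $\mathbb C[s]$. So the $c_\gamma$ are Poisson-central, and finitely many of them span the rest over $\mathbb C[s]$. They act on $\mathcal H(\mathcal Y)$, and by left multiplication on $M_0(\mathcal Y)$.

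On $Y^T$ our class is the image of $d\chi$. By Lemma 4, the operators $c_\gamma$ on $HP_0(Y^T)=\mathbb V$ span exactly the image of $\mathfrak u$, compatibly with degrees.

**Rigidity.** Kostant's theorem [Ko] identifies $\operatorname{End}_{\mathfrak u}\mathbb V$ with $(\operatorname{End}\mathbb V\otimes\mathcal O(\mathcal N))^G$, and gives
$$\dim\operatorname{End}_{\mathfrak u}\mathbb V=\sum_\nu(\dim\mathbb V_\nu)^2. \tag{7.1}$$
In particular, this algebra is nonnegatively graded by $2\rho^\vee$, with degree zero part $\operatorname{End}_G\mathbb V$.

Put $\mathcal H=\mathcal H(\mathcal Y)$ and $\mathcal H'=(\mathcal H/\hbar)[\hbar]$. On the graded free module $\operatorname{Hom}(\mathcal H',\mathcal H)$, consider the map
$$\psi\mapsto(c_\gamma\psi-\psi c_\gamma)_\gamma .$$
At $s=\hbar=0$ its kernel has dimension (7.1). Its generic kernel has at least this dimension, since it contains all maps preserving the $\nu$-summands.

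The map therefore has constant rank, and its generic kernel consists exactly of those maps. So the identity of $\mathbb V$ lifts to a graded isomorphism $\mathcal H'\cong\mathcal H$ which commutes with the $c_\gamma$ and preserves the $\nu$-summands.

Since $\mathcal H(\mathcal X_\mu)$ is free, it is the image of $\mathcal H$ in its $\mu$-summand. The corresponding statement holds for $\mathcal H'$. Specializing to $s=0$, $\hbar=1$ and using (6.2), we get an isomorphism
$$\Phi(M_0(\mathcal Y))\cong\mathbb V \tag{7.2}$$
which commutes with the $c_\gamma$. For every dominant $\mu$, it identifies the quotient $\Phi(M(X_\mu))$ with $K_\mu(\mathbb V)^*$.

**The Euler operator.** By Lemma 2, $M_0(\mathcal Y)$ is semisimple. Let $\varepsilon$ be its $IC_\kappa$-isotypic projector, and let $\mathrm{Eu}$ be left multiplication by the Euler vector field. The projector commutes with all endomorphisms, and $[\mathrm{Eu},c_\gamma]=(\deg c_\gamma)c_\gamma$. Both operators descend to $M_0(\mathcal X_\mu)$, which equals $M(X_\mu)$ by part (1).

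Transport them to $\mathbb V$ by (7.2). Then $\varepsilon$ and $\mathrm{Eu}-2\rho^\vee$ lie in $\operatorname{End}_{\mathfrak u}\mathbb V$. Let $\varepsilon_0,\Theta\in\operatorname{End}_G\mathbb V$ be their degree zero parts. Their other components strictly raise the principal degree. Hence $\mathrm{Eu}$ on $\varepsilon K_\mu(\mathbb V)^*$ has the same eigenvalues, with multiplicity, as $2\rho^\vee+\Theta$ on $K_\mu(\varepsilon_0\mathbb V)^*$.

Comparing dimensions gives $\dim(\varepsilon_0\mathbb V)_\mu=n_\kappa\dim V(\kappa)_\mu$ for all dominant $\mu$. Thus $\varepsilon_0\mathbb V=V(\kappa)\otimes\mathbb C^{n_\kappa}$. Let $b(u)=\sum u^\vartheta$, where $\vartheta$ runs over the eigenvalues of $\Theta$ on $\mathbb C^{n_\kappa}$, with multiplicity. This does not depend on $\mu$.

Let $P_{\kappa\mu}(u)$ be the Hilbert series of $HP_0(X^\kappa_\mu)$. By [PS, Theorem 5.1], which applies by part (1), $\mathrm{Eu}$ acts on $IC_\kappa\otimes HP_0(X^\kappa_\mu)_d$ by $d-\dim X_\kappa$. On the dual of $K_\mu(V(\kappa))_j$, the element $2\rho^\vee$ acts by $-2\operatorname{ht}\mu-2j$. Equating eigenvalues and using (6.1), we obtain
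$$n_\kappa\,u^{-\dim X_\kappa}P_{\kappa\mu}(u)=b(u)\,u^{-2\operatorname{ht}\mu}\,m_\kappa^\mu(u^{-2}).$$

For $\mu=\kappa$, both $P_{\kappa\kappa}$ and $m_\kappa^\kappa$ equal $1$. So $b(u)=n_\kappa u^{2\operatorname{ht}\kappa-\dim X_\kappa}$. Since $n_\kappa>0$,
$$P_{\kappa\mu}(u)=u^{2\operatorname{ht}(\kappa-\mu)}\,m_\kappa^\mu(u^{-2}).$$
This proves (2). ∎

As a check, take $\kappa$ to be the highest root and $\mu=0$. The formula gives $\sum_iq^{d_i-1}$, where the $d_i$ are the exponents of $G$. This is the Hilbert series of the Jacobi ring of the Kleinian singularity, in agreement with [AL].

## 8. Proof of Theorem B

By [PS, Corollary 3.6] there is an exact sequence
$$0\to N\to M(X)\to\pi_*\Omega_{\tilde X}\to0 .$$
Let $\delta$ be the delta-function module at the vertex. We have $\operatorname{Hom}(M(X),\delta)=HP_0(X)^*$ by [ES1, §3.3]. The decomposition theorem gives $\dim\operatorname{Hom}(\pi_*\Omega_{\tilde X},\delta)=\dim H^{\dim X}(\tilde X)$. Hence
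$$0\le\dim HP_0(X)-\dim H^{\dim X}(\tilde X)\le[N:\delta].$$

Let $h$ be the Hamiltonian of a generic element of $\operatorname{Lie}T$, extended to $\mathbb A$. The restriction of $\operatorname{gr}M(X)$ to the graph of $dh$ is a quotient of
$$\mathcal O(X)\big/\big(\{f,h\}:f\in\mathcal O(X)\big)=\mathcal O(X^T).$$
So this graph meets the characteristic variety only over the vertex.

For a subquotient $M'$ of $M(X)$, let $\ell(M')$ be the intersection multiplicity of its characteristic cycle with the graph. The function $\ell$ is additive and nonnegative, and $\ell(\delta)=1$. The multiplicity of a system of parameters is at most its colength, so $\ell(M(X))\le\dim\mathcal O(X^T)$.

By the microlocal index formula [Gi], $\ell(\pi_*\Omega_{\tilde X})$ is the dimension of the vanishing cycles of $h$ on this module. The critical locus $\tilde X^T$ of $h\circ\pi$ is symplectic and lies in the isotropic fibre over the vertex. It therefore consists of finitely many Morse points. Proper base change gives $\ell(\pi_*\Omega_{\tilde X})=|\tilde X^T|$. Thus
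$$[N:\delta]\le\ell(N)\le\dim\mathcal O(X^T)-|\tilde X^T| .$$

Finally, let $X=\overline{\mathcal W}{}^\lambda_\mu$ with $\lambda=\sum\lambda_a$ and all $\lambda_a$ minuscule. Its convolution resolution has $\dim\mathbb V_\mu$ fixed points. The Hikita isomorphism of [KTWWY, §8] identifies $\mathcal O(X^T)$ with $H^*(\tilde X^\lambda_\mu)$. This also has dimension $\dim\mathbb V_\mu$, by counting fixed points of the framing torus. So the upper bound is zero. ∎
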